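\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\RoE}{\operatorname{RoE}}
\newcommand{\vol}{\operatorname{vol}}
\title{Stochastic Aggregation with Prescribed Resources:\\A Ratio Below $1.69$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In aggregation with prescribed resources, every request needs a fixed set
of resources. A batch pays once for each resource needed by its members,
and every request pays for the time it waits. Request types arrive as
independent Poisson streams of known rates. Lu, Ren, and Liu showed that
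the best long-run ratio of expectations against the clairvoyant optimum
lies between $1.408$ and $2.111$.

We give a deterministic online algorithm with ratio below $1.69$ and
polynomial-time preprocessing on rational input. The bound holds for every
pattern of overlap, and hence for multi-level aggregation and
prescribed-pair aggregation on trees. It rests on a new lower bound for
the offline cost. A greedy rule for assigning dual values to requests
turns out to have an explicit stationary law, given by volumes of
polymatroids. Two inequalities from convex geometry then show that its
mean dual values are good service periods.
\end{abstract}

\section{Introduction}
Suppose that each order reaching a supplier needs some trucks, machines,
or network links, and that orders handled together can share them.
Holding an order may save a purchase, but its customer has to wait.
\emph{Aggregation with prescribed resources}, introduced by Lu, Ren, and
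Liu~\cite{lrl}, describes this choice without any assumption on how the
requirements overlap. It contains TCP acknowledgment, make-to-order joint
replenishment, and multi-level aggregation on a rooted tree.

For Poisson arrivals, Mari, Paw\l{}owski, Ren, and Sankowski~\cite{mari}
reported a ratio of expectations of $210$ on rooted trees. Lu, Ren, and
Liu obtained $2.111$ for arbitrary resource sets, and $2.113$ with
polynomial preprocessing. They also solved the one-resource case, whose
optimal ratio of about $1.409$ is a lower bound for the general problem.

Their estimate of the offline cost divides an instance into separate
one-resource problems. Each of these may choose its own service times,
although a real request must receive all of its resources at once. This
suggests the following question.
\begin{quote}\itshape
How much better is the guarantee when the offline lower bound keeps the
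resources of each request together?
\end{quote}

\subsection{Our contributions}
\begin{itemize}
\item \textbf{A ratio below $1.69$ for arbitrary overlap.}
We prove that a deterministic periodic policy has ratio below $1.689$.
For rational costs and rates, periods with ratio below $1.69$ can be
computed in polynomial time. This removes about $60\%$ of the gap left
in~\cite{lrl}, in general and on trees; see Table~\ref{tab:results}.

\item \textbf{An explicit offline certificate.}
We bound the expected offline cost per unit time from below by the mean
size of a Poisson configuration conditioned to lie in a polymatroid. The
bound is valid at every horizon, with no boundary term.
\end{itemize}
We do not determine the optimal uniform ratio. Section~\ref{sec:gap}
shows that matching the one-resource value would require both a different
kind of policy and a stronger certificate.

\begin{table}[ht]
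\centering\small
\begin{tabular}{lccc}
\toprule
&Finite prep.&Polynomial prep.&Lower bound\\
\midrule
Lu, Ren, and Liu~\cite{lrl}&$<2.111$&$<2.113$&$>1.408$\\
This paper&$<1.689$&$<1.69$&---\\
\bottomrule
\end{tabular}
\caption{Long-run ratios of expectations. Every entry applies to
arbitrary prescribed resources and to rooted and pair aggregation on trees.}
\label{tab:results}
\end{table}

\subsection{Our techniques}
\paragraph{Balances that drain over time.}
In the analysis, each request receives a balance that decreases at unit
speed. The initial balance is as large as possible, subject to the rule
that no group of requests holds more than its joint purchase cost. Every
schedule pays at least the sum of the initial balances. Although the
balances interact through all the resources, their stationary law has a
product form.

\paragraph{From balances to periods.}
We make the period of a type proportional to its mean initial balance and
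round the periods so that they are nested. Waiting then costs a fixed
multiple of the certificate. To pay for purchases, we need to know that a
request often finds no faster request holding a balance on a given
resource. Convexity of the polymatroids limits how strongly balances can
exclude one another, and this gives the required probability.

\subsection{Related work}
\paragraph{Stochastic aggregation.}
The closest work is~\cite{lrl}. We use its model and its class of nested
clock policies. The clock cost formula, the Jensen argument for rounding,
and the treatment of rational bases also come from that paper. We reprove
them in the form we need. What is new here is the offline certificate,
the choice of periods, and the comparison between them.

\paragraph{Replenishment.}
Power-of-two periods are classical in inventory theory~\cite{roundy,fqz},
and Teo and Bertsimas~\cite{tb} analyze them by randomized rounding. Our
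balances are a feasible solution to the usual kind of dual program for
replenishment, as used by Levi, Roundy, and Shmoys~\cite{lrs}.

\paragraph{Product forms and volumes.}
Conditioned Poisson laws are familiar as equilibria of loss
networks~\cite{kelly}. There an arrival is accepted or rejected, whereas
here it takes all the available room. We also use the greedy vertices of
a polymatroid~\cite{edmonds}, the cone inequality from Meyer's work on
unconditional convex bodies~\cite{meyer}, and a volume inequality of
Rogers--Shephard type~\cite{rs}.

\subsection{Organization}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:one}
and~\ref{sec:many} describe the argument for one resource and for many.
Sections~\ref{sec:tools}--\ref{sec:online} contain the tools and full
proofs. Appendix~\ref{app} checks the numerical constants.

\section{Model and basic Poisson facts}\label{sec:model}
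\subsection{Requests, costs, and the performance criterion}
An instance has finitely many resources $e\in E$, of costs $w_e>0$, and a
finite nonempty set $I$ of types. Type $i$ needs a nonempty set
$R_i\subseteq E$. Its requests form a Poisson process of known rate
$\lambda_i>0$, independently of the other types. Put
\[
 w(S)=\sum_{e\in S}w_e,\qquad \Gamma=\sum_i\lambda_i,\qquad
 \Lambda_e=\sum_{i:e\in R_i}\lambda_i .
\]
For a collection $B$ of requests, let $f(B)$ be the total cost of the
resources needed by at least one member. If request $r$ arrives at time
$a_r$, then serving a batch $B$ of pending requests at time $t$ costs
\[
 f(B)+\sum_{r\in B}(t-a_r).
\]

Let $\OPT_T$ be the least cost of serving all arrivals in $[0,T]$ when
they are known in advance. An online algorithm knows the instance, but
neither $T$ nor the future arrivals. Its cost $\ALG_T$ includes any
services it needs after time $T$. Its long-run ratio of expectations is
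\[
 \RoE(\ALG)=\limsup_{T\to\infty}\frac{\E[\ALG_T]}{\E[\OPT_T]}.
\]

\subsection{The facts we will use}
Divide $\Omega=[0,\Gamma)$ into one interval of length $\lambda_i$ for
each type $i$. Give every request an independent uniform \emph{label} in
the interval of its type. Write $R_v$ for the resource set of label $v$,
and extend $f$ to collections of labels. The pairs (arrival time, label)
form a Poisson process of unit intensity. Labels serve only to break ties
in the analysis.

If a bounded quantity $g(t,v)$ is determined by the history before time
$t$, the compensation formula says that its expected sum over arrivals in
$[0,T]$ is $\int_0^T\!\int_\Omega\E[g(t,v)]\,dv\,dt$. We also use that a
rate-$\lambda$ stream misses a fixed interval of length $p$ with
probability $\exp(-\lambda p)$. Its arrivals in that interval wait
$\lambda p^2/2$ in expected total until the interval ends.

\section{One resource: a lower bound in closed form}\label{sec:one}
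Take one resource of cost $q$ and arrivals of rate one. When a request
arrives, give it a balance equal to $q$ minus the balances now present.
Each balance decreases at unit speed and disappears at zero. By the time
a batch is served, each member has lost at most its waiting time, and the
members together hold at most $q$. The batch therefore costs at least the
sum of their initial balances.

We will see that, in equilibrium, the probability of $n$ positive balances
is proportional to $q^n/(n!)^2$. Define
\begin{equation}\label{eq:scalar}
 Z(q)=\sum_{n\ge0}\frac{q^n}{(n!)^2},\qquad
 \mu(q)=\frac{qZ'(q)}{Z(q)},\qquad
 \kappa(q)=\frac{Z(q)}{Z'(q)},\qquad D=\kappa-\mu .
\end{equation}
The mean number of positive balances is $\mu(q)$. This is the rate at
which balance drains, and so also the rate at which it is issued. Thus
$\mu(q)$ is a lower bound on the offline cost rate. For example,
$\mu(1)\approx0.698$, while the true rate is about $0.710$~\cite{lrl}.

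The probability of having no positive balance is $1/Z(q)$. We express it
as a function of the mean, and continue along the tangent line after
$q=7$:
\begin{equation}\label{eq:h}
 h(\mu(q))=\frac1{Z(q)}\quad(0\le q\le7),\qquad
 h(m)=\frac{(\kappa(7)-m)_+}{Z(7)D(7)}\quad(m\ge\mu(7)).
\end{equation}
Lemma~\ref{lem:scalar} shows that $\mu$ is strictly increasing and $D>0$,
so $h$ is well defined. This one-resource function controls every
instance. If a set of labels holds $m$ positive balances on average, then
it holds none with probability at least $h(m)$ (Lemma~\ref{lem:void}).

\section{Many resources: turning balances into periods}\label{sec:many}
\begin{theorem}[General resource guarantee]\label{thm:main}
Let $s=0.955$ and $\rho=1+s/(2\ln2)<1.689$. Every instance has a
deterministic online policy with
\[
 \E[\ALG_T]\le\rho\,\E[\OPT_T]+K\qquad(T\ge0),
\]
where $K$ does not depend on $T$. For rational costs and rates and
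rational $0<\varepsilon\le1$, such a policy with $(1+\varepsilon)\rho$ in
place of $\rho$ can be computed deterministically in time polynomial in
the input length and $1/\varepsilon$. Taking $\varepsilon=1/2000$ gives a
ratio of expectations below $1.69$.
\end{theorem}

\subsection{Nested clocks}
A vector $p\in\R_{\ge0}^I$ is \emph{nested} if the ratio of any two
positive entries is an integer power of two. Its \emph{clock policy}
serves type $i$ on arrival if $p_i=0$, and at the positive multiples of
$p_i$ otherwise. All pending requests due at the same time form one batch.

For any $p\in\R_{\ge0}^I$ and $0\le y\le\Lambda_e$, let
\[
 G_e^p(y)=\min\Bigl\{\sum_{i:e\in R_i}y_ip_i\ :\
 0\le y_i\le\lambda_i,\ \sum_{i:e\in R_i}y_i=y\Bigr\}.
\]
A minimizer fills the types in nondecreasing order of $p_i$. Hence
$G_e^p$ is nondecreasing, convex, and piecewise linear in $y$, with
$G_e^p(0)=0$. It is concave and positively homogeneous in $p$. Define
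\begin{equation}\label{eq:Q}
 Q(p)=\frac12\sum_i\lambda_ip_i
 +\sum_ew_e\int_0^{\Lambda_e}\exp(-G_e^p(y))\,dy,\qquad
 \Phi(\sigma)=\int_0^1Q(2^u\sigma)\,du .
\end{equation}
Both functions are convex. A clock policy has cost rate at most $Q(p)$,
and every vector $\sigma$ can be rounded to a nested $p$ with
$Q(p)\le\Phi(\sigma)$. Our algorithm minimizes $\Phi$ and rounds the
result.

\subsection{Where the constant comes from}
Let $\tau_i$ be the stationary mean initial balance of type $i$, and put
$\gamma=\sum_i\lambda_i\tau_i$. Section~\ref{sec:offline} defines these
quantities and proves
\begin{equation}\label{eq:two}
 \E[\OPT_T]\ge\gamma T,\qquad
 \gamma\ge\sum_ew_e\int_0^{\Lambda_e}h(G_e^\tau(y))\,dy .
\end{equation}
Now consider $\sigma=s\tau$. The waiting part of $\Phi(s\tau)$ equals
$s\gamma/(2\ln2)$. The value of $s$ is chosen so that the purchase part
is at most the last sum in~\eqref{eq:two}. Hence
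$\Phi(s\tau)\le\rho\gamma$. The vector $\tau$ only witnesses that the
minimum of $\Phi$ is small, and the algorithm never computes it.

\subsection{Tree consequences and the remaining gap}\label{sec:gap}
On a tree, take the edges as resources. Letting each type need its path
to the root gives multi-level aggregation. Letting it need the path
between two fixed vertices gives pair aggregation, where, as
in~\cite{lrl}, several components may be served simultaneously.
Theorem~\ref{thm:main} covers both problems.

Let $C(q)$ be the offline cost rate of the instance in
Section~\ref{sec:one}. The general lower bound of~\cite{lrl} is
$1/C(1)\approx1.409$, and it is natural to ask whether it is tight. The
next observation, which the main proof does not use, shows that neither
our certificate nor clock policies can establish this.

\begin{proposition}\label{prop:limits}
Consider one resource and one type of rate one. At cost $q=1$, every
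online policy has cost rate greater than $1.43\,\gamma$. At cost $q=4/3$,
every clock policy has ratio of expectations greater than $1.43$.
\end{proposition}
\begin{proof}
We use the following results of~\cite[Section~6 and Appendix~A]{lrl}.
Every online policy has cost rate at least $1$ when $q=1$. The function
$C$ is concave, with $C(7/8)>0.6407$ and $C(1)<0.7102$.

The first claim follows from $\gamma=\mu(1)<0.698$. For the second,
concavity gives $C(4/3)\le C(1)+\frac83(C(1)-C(7/8))<0.896$. A clock of
period $p\ge0$ has cost rate
\[
 \frac p2+q\int_0^1\exp(-py)\,dy\ge\frac p2+q\exp(-p/2)\ge1+\ln q>1.287,
\]
and $1.287/0.896>1.43$.
\end{proof}

\section{Technical tools for the proofs}\label{sec:tools}
\subsection{Two volume inequalities}
Both inequalities are classical~\cite{meyer,rs}, and we include their
short proofs. Zero-dimensional volume equals one.

\begin{lemma}\label{lem:volume}
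Let $P\subseteq\R_{\ge0}^n$ be compact and convex, with $0\in P$.
\begin{enumerate}
\item[(a)] For every $m\in P$,
\[
 \sum_{k=1}^n m_k\vol_{n-1}(P\cap\{x_k=0\})\le n\vol_n(P).
\]
\item[(b)] Let $n=a+b$, $P'=\{x\in\R^a:(x,0)\in P\}$, and
$P''=\{y\in\R^b:(0,y)\in P\}$. Then
$n!\vol_n(P)\ge a!\vol_a(P')\cdot b!\vol_b(P'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $k$ with $m_k>0$, take the cone with apex $m$ and base
$P\cap\{x_k=0\}$. It lies in $P$, and its volume is $1/n$ times the $k$th
summand. At a point $z$ of this cone, the index $k$ minimizes $z_l/m_l$
over all $l$ with $m_l>0$. Two different cones therefore meet in a null
set.

(b) Let $\|z\|=\inf\{t>0:z\in tP\}\in[0,\infty]$. Integrating over level
sets gives $\int_{\R_{\ge0}^n}\exp(-\|z\|)\,dz=n!\vol_n(P)$, and likewise
for $P'$ and $P''$. Convexity gives
$\|(x,y)\|\le\|(x,0)\|+\|(0,y)\|$. Exponentiate and integrate.
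\end{proof}

\subsection{The scalar functions}
\begin{lemma}\label{lem:scalar}
The functions $\mu$ and $\kappa$ are strictly increasing on $[0,\infty)$,
and $D$ decreases from $1$ while staying above $1/2$. The function $h$ is
log-concave on $[0,\kappa(7))$, and
\begin{equation}\label{eq:area}
 \int_0^\infty h(m)\,dm
 =\frac12\int_0^7\frac{dq}{Z(q)}+\frac1{2Z'(7)}>0.756 .
\end{equation}
\end{lemma}
\begin{proof}
The series gives $(qZ')'=Z$, and by definition $\mu\kappa=q$. Writing a
dot for $q\,d/dq$, we obtain
\[
 \dot\mu=q-\mu^2=\mu D,\qquad \dot\kappa=\kappa(1-D),\qquad
 \dot D=D(1-D)-\mu(2D-1).
\]
Near zero, $D$ has the expansion $1-q/2+O(q^2)$. At a first point with
$D=1/2$ we would have $\dot D\le0$, but the equation gives $\dot D=1/4$.
So $D>1/2$ everywhere, and $\dot\mu>0$ for $q>0$.

Next, $\dot D<0$ for small $q>0$. At a first positive zero of $\dot D$ we
would have $\ddot D\ge0$, but differentiating the equation gives
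$\ddot D=-\dot\mu(2D-1)<0$ there. So $D$ is decreasing. In particular
$D<1$ and $\dot\kappa>0$ for $q>0$.

The derivative of $\ln h$ is $-1/D(q)$ at $m=\mu(q)$ for $q\le7$, and
$-1/(\kappa(7)-m)$ afterwards. It is continuous and decreasing, so $h$ is
log-concave.

Finally, $\mu'=1-\mu Z'/Z$ implies $(\mu/Z)'=(2\mu'-1)/Z$. Hence
\[
 \int_0^{\mu(7)}h(m)\,dm=\int_0^7\frac{\mu'}{Z}\,dq
 =\frac12\int_0^7\frac{dq}{Z}+\frac{\mu(7)}{2Z(7)}.
\]
The linear part of $h$ adds $D(7)/(2Z(7))$, which proves the identity.
Appendix~\ref{app} verifies the numerical bound.
\end{proof}

The next lemma compares a whole class of distributions with the
one-resource law.

\begin{lemma}\label{lem:sequence}
Let $A_0=1$ and $A_{a+b}\ge A_aA_b\ge0$ for all $a,b\ge0$. Suppose that
$N$ has finite mean and that $\Pr(N=n)$ is proportional to $A_n/(n!)^2$.
Then
\begin{equation}\label{eq:line}
 \Pr(N=0)\ge\frac{\kappa(q)-\E[N]}{Z(q)D(q)}\qquad(0\le q\le7).
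\end{equation}
\end{lemma}
\begin{proof}
Put $k=\kappa(q)$, so that $1\le k\le\kappa(7)<3$ by Appendix~\ref{app}.
Let
\[
 W(z)=\sum_{n\ge0}(k-n)\frac{z^n}{(n!)^2}=kZ(z)-zZ'(z),\qquad
 S=\sum_{n\ge0}(k-n)\frac{A_n}{(n!)^2}.
\]
We have $W'(z)=Z'(z)(k-\kappa(z))$, so
$\max_{z\ge0}W(z)=W(q)=Z(q)D(q)$. Also $k-\E[N]=S\Pr(N=0)$. It is
therefore enough to show $S\le\max W$.

If $k\le2$, then $k-n\le0$ and $A_n\ge A_1^n$ for $n\ge2$. Hence
$S\le W(A_1)$.

If $2<k<3$, put $z=\sqrt{A_2}$ and write $A_1=tz$ with $t\in[0,1]$. Then
$A_n\ge z^n$ for even $n$ and $A_n\ge tz^n$ for odd $n$, with equality for
$n\le2$. Since $k-n<0$ for $n\ge3$,
\[
 S\le W_{\rm even}(z)+tW_{\rm odd}(z)\le\max\{W_{\rm even}(z),W(z)\},
\]
where the subscripts select the even and odd terms of $W$. Dropping
negative terms and maximizing over $z^2$ gives
\[
 W_{\rm even}(z)\le k+\frac{(k-2)z^2}4-\frac{z^4}{576}
 \le k+9(k-2)^2\le10k-18 .
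\]
As $Z(4)>11$ and $4Z'(4)<20$, this is at most $11k-20<W(4)$.
\end{proof}

\section{Proof of the offline certificate}\label{sec:offline}
\subsection{The balance process}
A \emph{token} is a pair $(v,x)$ of a label $v\in\Omega$ and a balance
$x>0$. Tokens of balance zero are regarded as absent. A finite
configuration $X$ of tokens is \emph{feasible} if every $A\subseteq X$ has
total balance $x(A)\le f(A)$. Removing tokens or lowering balances
preserves feasibility.

For a tuple $\mathbf v\in\Omega^n$, let
$P(\mathbf v)\subseteq\R_{\ge0}^n$ be the polytope of feasible balance
vectors. Since $f$ is monotone, setting some coordinates to zero gives
the polytope of the remaining labels.

For feasible $X$, the \emph{room} for label $v$ is
\[
 b_v(X)=\min_{A\subseteq X}\{f(A+v)-x(A)\}\in[0,w(R_v)].
\]
The configuration $X+(v,y)$ is feasible exactly when $y\le b_v(X)$. In the
\emph{balance process} $(X_t)$, all balances decrease at unit speed until
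they vanish, and an arrival of label $v$ at time $t$ adds the token
$(v,b_v(X_{t-}))$. Thus $X_t$ remains feasible.

Define a probability law $\pi$ on feasible configurations by
\begin{equation}\label{eq:pi}
 \pi(F)=\frac1\Xi\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}\int_{P(\mathbf v)}
 F\bigl(\{(v_k,x_k)\}_{k\le n}\bigr)\,dx\,d\mathbf v ,
\end{equation}
where $\Xi$ is the normalizing constant. The $n$th term of $\Xi$ is at
most $(\Gamma w(E))^n/n!$, so $\Xi$ and the mean number of tokens are
finite. For one resource of cost $q$, each $P(\mathbf v)$ is a simplex of
volume $q^n/n!$. This gives the law stated in Section~\ref{sec:one}.

From now on $X$ has law $\pi$. Singling out one of the $n$ tokens
in~\eqref{eq:pi}, and using $n/n!=1/(n-1)!$, gives the
Georgii--Nguyen--Zessin identity for this law: for bounded measurable $g$,
\begin{equation}\label{eq:insert}
 \E\sum_{\xi\in X}g(\xi,X-\xi)
 =\E\int_\Omega\int_0^{b_v(X)}g((v,y),X)\,dy\,dv .
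\end{equation}
Let $\tau_v=\E[b_v(X)]$. It depends only on the type $i$ of $v$, so we
also write $\tau_i$. Let $N_U$ count the tokens of $X$ with labels in a
measurable set $U$. Identity~\eqref{eq:insert} gives
\begin{equation}\label{eq:mean}
 \E[N_U]=\int_U\tau_v\,dv,\qquad
 \E|X|=\sum_i\lambda_i\tau_i=\gamma>0 .
\end{equation}

\begin{lemma}[Product form]\label{lem:stationary}
If $X_0$ has law $\pi$ and is independent of the arrivals, then $X_t$ has
law $\pi$ for every $t\ge0$.
\end{lemma}
\begin{proof}
Let $\mathsf S_tF(X)$ be the value of $F$ after the balances of $X$ have
drained for time $t$, and let
$\mathsf JF(X)=\int_\Omega F(X+(v,b_v(X)))\,dv$. Consider test functions
\[
 F(X)=\exp\Bigl(-\sum_{(v,x)\in X}u(v,x)\Bigr),
\]
where $u\ge0$ is smooth on $\Omega\times\R$ with compact support in
$\Omega\times(0,\infty)$. Then $\mathsf S_tF$ is the test function of
$u(v,x-t)$. By~\eqref{eq:insert}, every test function satisfies
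\[
 \pi\Bigl(\sum_k\partial_{x_k}F\Bigr)
 =\E\int_\Omega\int_0^{b_v(X)}\partial_yF(X+(v,y))\,dy\,dv
 =\pi(\mathsf JF)-\Gamma\pi(F).
\]
Moreover $\frac d{dt}\mathsf S_tF=-\sum_k\partial_{x_k}\mathsf S_tF$,
which is bounded by a constant times $|X|$. We may therefore differentiate
under $\pi$ to get
\[
 \frac d{dt}\bigl[\exp(-\Gamma t)\pi(\mathsf S_tF)\bigr]
 =-\exp(-\Gamma t)\pi(\mathsf J\mathsf S_tF).
\]
Integrating,
\[
 \pi(F)=\exp(-\Gamma t)\pi(\mathsf S_tF)
 +\int_0^t\exp(-\Gamma r)\,\pi(\mathsf J\mathsf S_rF)\,dr .
\]
Each side integrates $F$ against a probability law. Laplace functionals
determine the law of a point process, so the identity extends to all
bounded measurable $F$.

Let $\pi_t$ be the law of $X_t$. Conditioning on the last arrival before
$t$, if there is one, gives
\[
 \pi_t(F)=\exp(-\Gamma t)\pi(\mathsf S_tF)
 +\int_0^t\exp(-\Gamma r)\,\pi_{t-r}(\mathsf J\mathsf S_rF)\,dr .
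\]
Subtract the two identities and use
$\|\mathsf J\mathsf S_rF\|_\infty\le\Gamma\|F\|_\infty$. Induction on $n$
gives $|\pi_t(F)-\pi(F)|\le2\|F\|_\infty(\Gamma t)^n/n!$ for every $n$.
Hence $\pi_t=\pi$.
\end{proof}

\begin{theorem}[Offline certificate]\label{thm:offline}
For every $T\ge0$, $\E[\OPT_T]\ge\gamma T$.
\end{theorem}
\begin{proof}
Run the balance process on the input from an independent start of law
$\pi$, and let $\beta_r$ be the initial balance of request $r$. Suppose a
schedule serves the batch $B$ at time $t$. Feasibility of $X_t$ gives
\[
 \sum_{r\in B}\bigl(\beta_r-(t-a_r)\bigr)_+\le f(B),
\]
so the batch costs at least $\sum_{r\in B}\beta_r$. Thus
$\OPT_T\ge\sum_r\beta_r$ on every realization. By compensation and
Lemma~\ref{lem:stationary}, the right side has mean
$T\int_\Omega\tau_v\,dv=\gamma T$.
\end{proof}

\subsection{The probability that a set of labels is empty}
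\begin{lemma}\label{lem:void}
For every measurable $U\subseteq\Omega$, $\Pr(N_U=0)\ge h(\E[N_U])$.
\end{lemma}
\begin{proof}
Condition on the configuration $Y$ of tokens with labels outside $U$,
including their balances. For $\mathbf v\in U^n$, let $P^Y(\mathbf v)$ be
the set of balance vectors that are feasible together with $Y$. It is a
compact convex subset of $\R_{\ge0}^n$ containing zero, and its coordinate
sections are the sets $P^Y$ of the subtuples. Put
\[
 A_n=n!\int_{U^n}\vol_n(P^Y(\mathbf v))\,d\mathbf v,\qquad A_0=1 .
\]
Sorting the tokens in~\eqref{eq:pi} by membership in $U$ shows that
$\Pr(N_U=n\mid Y)$ is proportional to $A_n/(n!)^2$. Integrating
Lemma~\ref{lem:volume}(b) over $U^a\times U^b$ gives $A_{a+b}\ge A_aA_b$.

So~\eqref{eq:line} holds for $N_U$ conditionally on $Y$. That inequality
is linear in the law of $N_U$, and therefore also holds unconditionally.
If $\E[N_U]\le\mu(7)$, choose $q$ with $\mu(q)=\E[N_U]$. Otherwise choose
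$q=7$. In both cases its right side is at least $h(\E[N_U])$, unless the
latter is zero and there is nothing to prove.
\end{proof}

\subsection{Dividing the certificate among resources}
\begin{theorem}\label{thm:divide}
The mean balances satisfy
\[
 \gamma\ge\sum_ew_e\int_0^{\Lambda_e}h(G_e^\tau(y))\,dy .
\]
\end{theorem}
\begin{proof}
The values $\tau_i$ do not depend on the order of the type intervals in
$\Omega$. We may thus assume that $\tau_v$ is nondecreasing in $v$. For a
collection $A$ of labels or tokens, let $m_v(A)$ be the total cost of the
resources in $R_v$ that are needed by no label of $A$ smaller than $v$.

Fix a tuple $\mathbf v$ of $n$ distinct labels, and write
$\mathbf v_{-k}$ for the tuple without $v_k$. The vector
$(m_{v_k}(\mathbf v_{-k}))_{k\le n}$ charges each resource only to its
first user, so it lies in $P(\mathbf v)$. Lemma~\ref{lem:volume}(a) gives
\[
 n\vol_n(P(\mathbf v))\ge
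 \sum_{k=1}^nm_{v_k}(\mathbf v_{-k})\vol_{n-1}(P(\mathbf v_{-k})).
\]
Integrate over $\Omega^n$, divide by $\Xi\,n!$, and sum over $n\ge1$. The
left side becomes $\E|X|=\gamma$. The $n$ terms on the right have equal
integrals, so
\[
 \gamma\ge\int_\Omega\E[m_v(X)]\,dv
 =\sum_ew_e\int_{\Omega_e}\Pr\bigl(N_{\Omega_e\cap[0,v)}=0\bigr)\,dv,
\]
where $\Omega_e=\{v:e\in R_v\}$. If $\Omega_e\cap[0,v)$ has measure $y$,
then by~\eqref{eq:mean} and the ordering its mean number of tokens is
$G_e^\tau(y)$. Apply Lemma~\ref{lem:void} and change variables from $v$
to $y$.
\end{proof}

\section{Proof of the prescribed-resource guarantee}\label{sec:online}
\subsection{The cost of rounded clocks}
The two lemmas in this subsection follow~\cite[Section~7.4]{lrl}.

\begin{lemma}\label{lem:clock}
For nested $p$, the clock policy satisfies
\[
 \E[\ALG_T]\le TQ(p)+\sum_i\bigl(w(R_i)+\lambda_ip_i^2/2\bigr).
\]
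\end{lemma}
\begin{proof}
A type with $p_i>0$ has expected waiting at most
$\lceil T/p_i\rceil\lambda_ip_i^2/2$, and is served at most once after
$T$. It remains to count the purchases of a resource $e$ up to time $T$.

Let $\ell_0$ be the total rate of its users with period zero. Group the
other users by their periods $t_1<\dots<t_l$, with total rates
$\ell_1,\dots,\ell_l$, and put $B_j=\sum_{k=1}^j\ell_kt_k$. Charge each
purchase at a tick to the first due group with a pending request. At a
multiple of $t_j$, groups $1,\dots,j$ are all due, and their queue lengths
are independent Poisson variables of means $\ell_kt_k$. So group $j$ is
charged with probability $\exp(-B_{j-1})-\exp(-B_j)$. The expected number
of purchases is at most
\[
 T\ell_0+\sum_{j=1}^l\frac T{t_j}\bigl(\exp(-B_{j-1})-\exp(-B_j)\bigr)
 =T\int_0^{\Lambda_e}\exp(-G_e^p(y))\,dy .\qedhere
\]
\end{proof}

For $\sigma\in\R_{\ge0}^I$ and $\theta\in[0,1)$, let $p_i(\theta)$ be the
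least number of the form $2^{\theta+k}$, $k\in\mathbb Z$, that is at least
$\sigma_i$. If $\sigma_i=0$, put $p_i(\theta)=0$. The vector $p(\theta)$
is nested.

\begin{lemma}\label{lem:round}
Some $\theta\in[0,1)$ satisfies $Q(p(\theta))\le\Phi(\sigma)$.
\end{lemma}
\begin{proof}
Let $\theta$ be uniform. For $\sigma_i>0$, the ratio
$p_i(\theta)/\sigma_i$ is distributed as $2^u$ with $u$ uniform on
$[0,1)$. The waiting parts of $\E[Q(p(\theta))]$ and $\Phi(\sigma)$ are
therefore equal.

Fix $e$ and $y$, and let $(y_i)$ attain $G=G_e^\sigma(y)$. Rounding
preserves order, so $G_e^{p(\theta)}(y)=\sum_iy_ip_i(\theta)$. If $G>0$,
Jensen's inequality with weights $y_i\sigma_i/G$ gives
\[
 \E\exp(-G_e^{p(\theta)}(y))
 \le\sum_{i:\,y_i\sigma_i>0}\frac{y_i\sigma_i}{G}\,
 \E\exp\Bigl(-G\,\frac{p_i(\theta)}{\sigma_i}\Bigr)
 =\int_0^1\exp(-2^uG)\,du .
\]
If $G=0$, the first and last expressions both equal one. Integrating over
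$y$ and summing over resources gives $\E[Q(p(\theta))]\le\Phi(\sigma)$.
\end{proof}

\subsection{Comparing the clocks with the certificate}
\begin{theorem}\label{thm:compare}
We have $\Phi(s\tau)\le\rho\gamma$.
\end{theorem}
\begin{proof}
Put $\psi(m)=\int_0^1\exp(-s2^um)\,du$. Then
\begin{equation}\label{eq:phi}
 \Phi(s\tau)=\frac{s\gamma}{2\ln2}
 +\sum_ew_e\int_0^{\Lambda_e}\psi(G_e^\tau(y))\,dy .
\end{equation}

We first show that $H(M)=\int_0^M(h-\psi)(m)\,dm$ is nonnegative for all
$M\ge0$. As a mixture of exponentials, $\psi$ is log-convex. By
Lemma~\ref{lem:scalar}, $\ln h-\ln\psi$ is concave on $[0,\kappa(7))$, and
it vanishes at zero. Beyond that interval $h=0<\psi$. Hence $h-\psi$ is
nonnegative on an initial interval and negative afterwards. Thus $H$
first rises from zero and then falls to a limit. This limit is positive,
by~\eqref{eq:area} and
\[
 \int_0^\infty\psi(m)\,dm=\frac1{2s\ln2}<0.756 .
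\]

Now fix $e$. Let $t_1<\dots<t_l$ be the positive slopes of $G_e^\tau$, and
let $M_j$ be its value at the end of the piece of slope $t_j$. Put $M_0=0$
and $1/t_{l+1}=0$. An initial flat piece contributes nothing below,
because $h(0)=\psi(0)$. Summation by parts gives
\[
 \int_0^{\Lambda_e}(h-\psi)(G_e^\tau(y))\,dy
 =\sum_{j=1}^l\frac{H(M_j)-H(M_{j-1})}{t_j}
 =\sum_{j=1}^lH(M_j)\Bigl(\frac1{t_j}-\frac1{t_{j+1}}\Bigr)\ge0 .
\]
By Theorem~\ref{thm:divide}, the sum in~\eqref{eq:phi} is therefore at
most $\gamma$.
\end{proof}

Lemma~\ref{lem:round} now supplies a nested $p$ with $Q(p)\le\rho\gamma$.
Lemma~\ref{lem:clock} and Theorem~\ref{thm:offline} give the first
assertion of Theorem~\ref{thm:main}. Since $\gamma>0$, the constant $K$
does not affect the long-run ratio.

\subsection{Polynomial-time preprocessing}
We need two elementary properties of $Q$. The first is the scaling bound
of~\cite[Section~7.5]{lrl}:
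\begin{equation}\label{eq:scaling}
 Q(cp)\le\max\{c,1/c\}\,Q(p)\qquad(c>0).
\end{equation}
For $c\ge1$, waiting scales by $c$ and the purchase term does not
increase. For $c<1$, convexity gives $cG_e^p(y)\ge G_e^p(cy)$, so each
purchase integral grows by a factor of at most $1/c$.

For the second, fix any type $i$ and any $e\in R_i$. Then
\begin{equation}\label{eq:floor}
 Q(p)\ge L:=\min\{1/2,\ \lambda_iw_e/3\}\qquad\text{for all }p\ge0 .
\end{equation}
Indeed, if $\lambda_ip_i\ge1$ the waiting term suffices. Otherwise
$G_e^p(y)\le p_iy\le1$ for $y\le\lambda_i$, and the purchase term
suffices.

We also use a standard consequence of the ellipsoid
method~\cite[Section~4.3]{gls}. Consider a convex function on a rational
box that has a known Lipschitz bound of polynomial encoding length and
can be evaluated to absolute error $\eta$ in time polynomial in the input
length and $\log(1/\eta)$. Then a rational point of the box whose value is
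within $\eta$ of the minimum can also be found in such time.

\begin{theorem}[Efficient guarantee]\label{thm:efficient}
On rational input, a rational nested $p$ with
$Q(p)\le(1+\varepsilon)\rho\gamma$ can be computed in time polynomial in
the input length and $1/\varepsilon$.
\end{theorem}
\begin{proof}
For rational $p$, nested or not, each integral in $Q(p)$ is a finite sum
of the form displayed in the proof of Lemma~\ref{lem:clock}. Its
coefficients and nonpositive exponents are rationals of polynomial length.
So $Q(p)$ can be evaluated to any number of bits in polynomial time. In
each coordinate, $Q$ is Lipschitz with constant $\Gamma(1+\Gamma w(E))$.

Put $\delta=\varepsilon/16$ and $n=\lceil1/\delta\rceil$. Choose rationals
$c_j\in[2^{j/n},(1+\delta)2^{j/n}]$ for $1\le j\le n$. For
$u\in[(j-1)/n,j/n]$ we have $1\le c_j/2^u\le(1+\delta)^2$.
By~\eqref{eq:scaling}, the convex function
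\[
 \widetilde\Phi(\sigma)=\frac1n\sum_{j=1}^nQ(c_j\sigma)
\]
is within a factor $(1+\delta)^2$ of $\Phi$ in both directions. Minimize
it to additive error $\delta L$ over the box $\prod_i[0,w(R_i)]$, which
contains $s\tau$. By~\eqref{eq:floor} and Theorem~\ref{thm:compare}, the
resulting rational $\sigma$ has $\Phi(\sigma)\le(1+\delta)^5\rho\gamma$.

For $\sigma_i>0$, write $p_i(\theta)=2^{\theta+k_i(\theta)}$. The exponent
$k_i$ changes only when $2^\theta$ reaches the binary mantissa of
$\sigma_i$. So there are at most $|I|+1$ exponent vectors, and rational
comparisons list them all. For each exponent vector and each $j$, form the
nested candidate with periods $c_j2^{k_i}$, using period zero where
$\sigma_i=0$.

By Lemma~\ref{lem:round} and~\eqref{eq:scaling}, some candidate has
$Q\le(1+\delta)^2\Phi(\sigma)$. Evaluate every candidate to error
$\delta L/2$ and keep the one with the smallest estimate. Its value is at
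most $(1+\delta)^8\rho\gamma\le(1+\varepsilon)\rho\gamma$.
\end{proof}

Together with Lemma~\ref{lem:clock} and Theorem~\ref{thm:offline}, this
completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}
The balance process gives an offline lower bound that treats all
resources together, and its mean balances give good periods. The optimal
uniform ratio for prescribed resources is now known to lie between
$1/C(1)>1.408$ and $1.689$.

Whether it equals $1/C(1)$ remains open. By
Proposition~\ref{prop:limits}, a positive answer needs more than fixed
clocks, for instance rules that react to queue lengths. It would also be
interesting to treat other purchase costs. The proof of
Theorem~\ref{thm:offline} uses little beyond monotonicity of $f$, whereas
our comparison with clocks uses that $f$ is the weight of a union.

\begin{thebibliography}{99}\small
\bibitem{edmonds} J.~Edmonds. Submodular functions, matroids, and certain
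polyhedra. In \emph{Combinatorial Structures and Their Applications},
69--87. Gordon and Breach, 1970.
\bibitem{fqz} A.~Federgruen, M.~Queyranne, and Y.-S.~Zheng. Simple
power-of-two policies are close to optimal in a general class of
production/distribution networks with general joint setup costs.
\emph{Math. Oper. Res.} 17(4), 1992.
\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{kelly} F.~P.~Kelly. Loss networks. \emph{Ann. Appl. Probab.}
1(3), 1991.
\bibitem{lrs} R.~Levi, R.~Roundy, and D.~Shmoys. Primal-dual algorithms
for deterministic inventory problems. \emph{Math. Oper. Res.} 31(2), 2006.
\bibitem{lrl} T.~Lu, R.~Ren, and S.~Liu. Stochastic aggregation with
prescribed resources and additive delay. arXiv:2611.13757, 2026.
\bibitem{mari} M.~Mari, M.~Paw\l{}owski, R.~Ren, and P.~Sankowski. Online
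multi-level aggregation with delays and stochastic arrivals.
arXiv:2404.09711, 2024.
\bibitem{meyer} M.~Meyer. Une caract\'erisation volumique de certains
espaces norm\'es de dimension finie. \emph{Israel J. Math.} 55(3), 1986.
\bibitem{rs} C.~A.~Rogers and G.~C.~Shephard. Convex bodies associated
with a given convex body. \emph{J. London Math. Soc.} 33, 1958.
\bibitem{roundy} R.~Roundy. 98\%-effective integer-ratio lot-sizing for
one-warehouse multi-retailer systems. \emph{Management Sci.} 31(11), 1985.
\bibitem{tb} C.-P.~Teo and D.~Bertsimas. Multistage lot sizing problems
via randomized rounding. \emph{Oper. Res.} 49(4), 2001.
\end{thebibliography}

\appendix
\section{Arithmetic certificates}\label{app}
For $q\le7$, the terms with $n\ge12$ contribute less than $10^{-6}$ to
each of $Z(q)$ and $Z'(q)$. Summing the earlier terms gives
$\mu(1)<0.698$ and
\[
 Z(4)>11.30,\qquad 4Z'(4)<19.52,\qquad Z(7)<35.38,\qquad
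 12.03<Z'(7)<12.031 .
\]
In particular $\kappa(7)<3$ and $1/Z'(7)>0.0831$.

Since $\kappa$ is increasing, $Z$ is log-concave and $1/Z$ is convex. The
midpoint rule therefore underestimates $\int_0^7dq/Z(q)$. Divide each of
$[0,1]$, $[1,3]$, and $[3,7]$ into four equal parts. The values of $1/Z$
at the midpoints, rounded down, are as follows.
\[
\begin{array}{c|l|l}
\text{width}&\text{midpoints}&\text{lower bounds on }1/Z\\\hline
1/4&0.125,\ 0.375,\ 0.625,\ 0.875&0.8857,\ 0.7083,\ 0.5781,\ 0.4793\\
1/2&1.25,\ 1.75,\ 2.25,\ 2.75&0.3704,\ 0.2715,\ 0.2048,\ 0.1579\\
1&3.5,\ 4.5,\ 5.5,\ 6.5&0.1104,\ 0.0716,\ 0.0483,\ 0.0335
\end{array}
\]
Their weighted sum is $1.42895$. The quantity in~\eqref{eq:area} thus
exceeds $(1.42895+0.0831)/2>0.756$.

Finally, $\ln2>0.6931$ and $s=0.955$ give $1/(2s\ln2)<0.7554$ and
$\rho<1.689$, and $1.689\cdot1.0005<1.69$.

\end{document}
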